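\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\def\Y{\mathbb{Y}}
\def\la{\lambda}
\def\hl{\hat{\lambda}}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Stochastic Monotonicity in the Hall--Littlewood Graph}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bufetov and Gorin proved that the random removal of a box in the Young graph preserves the dominance order on probability measures. They conjectured inequalities that would extend this theorem to the Hall--Littlewood graph with parameter $t$. In this paper, we prove the Hall--Littlewood monotonicity for all partitions and all $0<t\le 1/3$. In particular, over every finite field with at least three elements, the Jordan types of the corners of a random unitriangular matrix depend monotonically on the Jordan type of the matrix. The proof compares two Markov chains obtained by exchanging the last two boxes of a path. As applications, we obtain a correlation inequality for random standard tableaux and a majorization theorem for Hall--Littlewood measures. The range $1/3<t<1$ is left open.
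\end{abstract}

\section{Introduction}

Let $\Y_n$ denote the set of partitions of $n$. The Pieri rule for the Hall--Littlewood polynomials $P_\la(x;t)$ puts weights on the edges of the Young graph, and the result is called the Hall--Littlewood graph. For $t=0$ it is the branching graph of the symmetric groups. For $t=1/q$ it describes how the Jordan type of a unitriangular matrix over $\mathbb{F}_q$ changes when the last row and column are deleted, see for example \cite{BP,GKV}.

Bufetov and Gorin \cite{BG} showed that, for $t=0$, the natural projection from measures on $\Y_n$ to measures on $\Y_{n-1}$ preserves the dominance order, and they deduced a new proof of Thoma's theorem. Their argument rests on the following inequalities, which come from a product formula. Move a box of a partition from row $i$ to a lower row $j$. Then a corner above row $i$ becomes at least as likely to be removed, and a corner below row $j$ becomes at most as likely to be removed.

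They conjectured Hall--Littlewood versions of these inequalities, and observed that the resulting monotonicity would imply Kerov's conjecture on Hall--Littlewood positive specializations. Matveev \cite{Mat} later proved Kerov's conjecture by another method. The monotonicity itself has, to our knowledge, not been established for any $t$ with $0<t<1$, where the product formula is no longer available.

In this paper, we prove it for $0<t\le 1/3$, which covers all finite fields except $\mathbb{F}_2$. The result falls short of the conjectures of \cite{BG} in two respects. We do not treat $1/3<t<1$. Also, we prove the inequalities summed over initial or final rows (Theorem \ref{tail}), which is the form that monotonicity requires, and not corner by corner.

To state the results, we fix some notation. For a partition $\la$, put $h_k(\la)=\la_1+\cdots+\la_k$. For $\la,\hl\in\Y_n$, write $\la\unrhd\hl$ if $h_k(\la)\ge h_k(\hl)$ for all $k$. For probability measures $M,\hat M$ on $\Y_n$, write $M\succeq\hat M$ if they have a coupling supported on the pairs with $\la\unrhd\hl$.

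Suppose that $\la$ is obtained from $\mu$ by adding a box, and that the row containing this box is one of exactly $m$ equal rows of $\la$. Set $\kappa(\mu,\la)=1+t+\cdots+t^{m-1}$. For all other pairs, set $\kappa(\mu,\la)=0$. The Pieri rule \cite[III (3.2)]{Mac} reads
\begin{equation}\label{pieri}
(x_1+x_2+\cdots)P_\mu(x;t)=\sum_\la\kappa(\mu,\la)P_\la(x;t).
\end{equation}
Define $d_\la$ by $(x_1+x_2+\cdots)^n=\sum_{\la\in\Y_n}d_\la P_\la(x;t)$, so that $d_\la=\sum_\mu\kappa(\mu,\la)d_\mu$ for $n\ge1$. The projection $\Pi$ is given by
\[
\Pi(\la,\mu)=\frac{\kappa(\mu,\la)\,d_\mu}{d_\la},\qquad
(\Pi M)(\mu)=\sum_{\la\in\Y_n}M(\la)\,\Pi(\la,\mu).
\]
Here is the main theorem.

\begin{theorem}\label{main}
Let $0<t\le1/3$ and $n\ge1$, and let $M,\hat M$ be probability measures on $\Y_n$. If $M\succeq\hat M$, then $\Pi M\succeq\Pi\hat M$.
\end{theorem}

Taking $t=1/q$ gives a statement about matrices.

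\begin{corollary}\label{field}
Let $q\ge3$ be a prime power, and let $\la\unrhd\hl$ be partitions of $n$. Let $g$ and $\hat g$ be uniformly random upper unitriangular matrices over $\mathbb{F}_q$ of Jordan types $\la$ and $\hl$. They can be coupled so that, for all $m\le n$ at once, the Jordan type of the upper left $m\times m$ corner of $g$ dominates that of $\hat g$.
\end{corollary}

The coupling behind Theorem \ref{main} has two further consequences. Starting from $\la^{(n)}=\la$ and applying $\Pi$ repeatedly, we get a random path $T=(\la^{(n)},\ldots,\la^{(1)})$, that is, a random standard tableau of shape $\la$. We order paths by componentwise dominance. For $x_1\ge\cdots\ge x_N\ge0$ with sum $1$, let
\[
M_n^x(\la)=d_\la P_\la(x_1,\ldots,x_N;t),\qquad \la\in\Y_n .
\]

\begin{theorem}\label{appl}
Let $0<t\le1/3$.
\begin{itemize}
\item[(1)] For every $\la$ and any two increasing functions $F_1,F_2$ of the random path $T$,
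\[
\mathbb{E}[F_1(T)F_2(T)]\ge\mathbb{E}[F_1(T)]\,\mathbb{E}[F_2(T)].
\]
\item[(2)] If $x_1+\cdots+x_k\ge\hat x_1+\cdots+\hat x_k$ for all $k$, then $M_n^x\succeq M_n^{\hat x}$ for all $n$.
\end{itemize}
\end{theorem}

The analogue of (2) for $t=0$ is a theorem of O'Donnell and Wright \cite{OW}.

\section{Proof of Theorem \ref{main}}

Throughout this section, $q=1/t\ge3$ is a real number. A \emph{block} of a partition is a maximal set of nonempty rows of equal length, and a \emph{corner} is the last row of a block. Let $e_s$ be the $s$-th unit vector. For a nonempty row $s$ of $\la$, let $\la\langle s\rangle$ be the decreasing rearrangement of $\la-e_s$. Thus $\la\langle s\rangle=\la-e_b$, where $b$ is the corner of the block containing $s$.

Set $G(\la)=q^{\sum_s(s-1)\la_s}d_\la$. Extend $G$ to finitely supported integer sequences by making it symmetric, and by letting it vanish when some entry is negative. If the rows $a,\ldots,b$ form a block of $\la$, then $q^{b-1}\kappa(\la-e_b,\la)=q^{a-1}+\cdots+q^{b-1}$. Hence every nonempty \emph{partition} $\la$ satisfies
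\begin{equation}\label{rec}
G(\la)=\sum_{s\ge1}q^{s-1}G(\la-e_s).
\end{equation}
Define
\[
p_\la(s)=q^{s-1}\frac{G(\la-e_s)}{G(\la)},\qquad
\Phi_k(\la)=p_\la(1)+\cdots+p_\la(k),\qquad \Phi_0(\la)=0 .
\]
If $s$ has distribution $p_\la$, then $\la\langle s\rangle$ has distribution $\Pi(\la,\cdot)$. For a nonnegative sequence $\alpha$ and two nonempty rows $s,u$, possibly equal, define
\[
w_\alpha(s,u)=\frac{G(\alpha)\,G(\alpha-e_s-e_u)}{G(\alpha-e_s)\,G(\alpha-e_u)}.
\]
For $s\ne u$ and fixed $\alpha$, this number depends only on the lengths $\alpha_s$ and $\alpha_u$.

We derive Theorem \ref{main} from two statements. The first says that a row interacts most strongly with a row of the same length.

\begin{theorem}\label{tie}
Let $s,u,v$ be distinct nonempty rows of $\alpha$. If $\alpha_s=\alpha_u$, then $w_\alpha(s,v)\le w_\alpha(s,u)$.
\end{theorem}

\begin{theorem}\label{tail}
Let $\la\unrhd\hl$ be partitions of $n\ge1$. If $h_k(\la)=h_k(\hl)$, then $\Phi_k(\la)\le\Phi_k(\hl)$.
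\end{theorem}

For example, let $q=3$. By \eqref{rec}, $G(3,1)=10$, $G(2,2)=28$ and $G(2,1,1)=136$. Therefore $\Phi_2(3,1,1)=166/256$, which is less than $\Phi_2(2,2,1)=544/796$.

\subsection{Basic estimates}

Write $r_\alpha(u)=G(\alpha-e_u)/G(\alpha)$. By definition,
\begin{equation}\label{rw}
r_{\alpha-e_s}(u)=r_\alpha(u)\,w_\alpha(s,u).
\end{equation}
Let $s$ be a corner of a partition $\la$ with $|\la|\ge2$. Then $p_{\la-e_s}(u)=p_\la(u)w_\la(s,u)$. Summing over the nonempty rows $u$ of $\la$, we get
\begin{equation}\label{cons}
\sum_u p_\la(u)\,w_\la(s,u)=1 .
\end{equation}

\begin{lemma}\label{lin}
Let $\alpha$ be a nonnegative sequence with $\alpha_k-\alpha_l=d\ge1$. Then
\[
G(\alpha)\le\rho_d\,G(\alpha-e_k+e_l),\qquad\text{where }\ \rho_d=\frac{d+2}{3d}.
\]
In particular, if $s\ne u$ are nonempty rows of equal length, then
\begin{equation}\label{23}
w_\alpha(s,s)\le\tfrac23\,w_\alpha(s,u).
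\end{equation}
\end{lemma}

\pf We use induction on $|\alpha|$. The case $d=1$ holds by symmetry. For $d\ge2$, we may assume that $\alpha$ is a partition, that $k$ is the last row of its length, and that $l$ is the first row of its length. Then $\beta=\alpha-e_k+e_l$ is also a partition, so \eqref{rec} applies to both.

For $s\ne k,l$, induction gives $G(\alpha-e_s)\le\rho_dG(\beta-e_s)$. Put $g=G(\alpha-e_k)=G(\beta-e_l)$. Induction also gives
\[
G(\alpha-e_l)\le\rho_{d+1}\,g,\qquad G(\beta-e_k)\ge g/\rho_{d-1},
\]
the first inequality being trivial if $\alpha_l=0$. With $Q=q^{l-k}\ge3$, it follows that
\begin{align*}
G(\alpha)-\rho_dG(\beta)
&\le q^{k-1}g\Big(1-\frac{\rho_d}{\rho_{d-1}}-Q(\rho_d-\rho_{d+1})\Big)\\
&=\frac{2q^{k-1}g}{d(d+1)}\Big(1-\frac Q3\Big)\le0 .
\end{align*}
Inequality \eqref{23} is trivial if $\alpha_s=1$. Otherwise it is the case $d=2$, applied to $\alpha-2e_s$. \qed

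\medskip

The bounds $1$ and $2$ in the next two lemmas are analogues of inequalities for linear extensions of posets, due to Fishburn \cite{Fi} and to Chan and Pak \cite{CP}. We prove them directly from \eqref{rec}.

\begin{lemma}\label{low}
For distinct nonempty rows $s,s'$ of $\alpha$, we have $w_\alpha(s,s')\ge1$.
\end{lemma}

\pf We may assume that $\alpha=\la$ is a partition of $n$, and we use induction on $n$. For $n=2$ the value is $1+q$. Let $n\ge3$, and let $m>0$ be the minimum of $w_\la$ over pairs of distinct nonempty rows. It is attained at a pair $s<s'$ consisting either of two corners or of the last two rows of a block. In both cases $\la-e_s-e_{s'}$ is a nonempty partition. For every nonempty row $u$,
\[
G(\la-e_s-e_{s'}-e_u)\ge\frac{G(\la-e_s-e_u)\,G(\la-e_{s'}-e_u)}{G(\la-e_u)},
\]
either by induction or because the right side vanishes. Expanding $G(\la-e_s-e_{s'})$ by \eqref{rec}, we obtain
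\begin{equation}\label{quad}
m\ge\sum_up_\la(u)\,w_\la(s,u)\,w_\la(s',u).
\end{equation}

By \eqref{cons}, $\sum_up_\la(u)w_\la(s',u)=1$, and the same holds for $s$ if $s$ is a corner. If $s$ and $s'$ lie in one block, then by \eqref{23},
\[
\sum_up_\la(u)w_\la(s,u)=1+\big(p_\la(s')-p_\la(s)\big)\big(w_\la(s,s')-w_\la(s,s)\big)\ge1 .
\]
The product $(w_\la(s,u)-m)(w_\la(s',u)-m)$ vanishes for $u\in\{s,s'\}$ and is nonnegative for all other $u$. Averaging it against $p_\la$ and using \eqref{quad}, we find $0\le m-2m+m^2$. Hence $m\ge1$. \qed

\begin{lemma}\label{up}
Let $s,u$ be distinct nonempty rows of $\alpha$. Then $w_\alpha(s,u)\le2$ if $\alpha_s\ne\alpha_u$, and $w_\alpha(s,u)\le1+q$ if $\alpha_s=\alpha_u$.
\end{lemma}

\pf We may assume that $\alpha=\la$ is a partition and that $s$ is a corner. By \eqref{cons}, $\sum_vp_\la(v)(w_\la(s,v)-1)=0$. The term $v=s$ is at least $-p_\la(s)$, and the others are nonnegative by Lemma \ref{low}. Therefore
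\[
w_\la(s,u)-1\le p_\la(s)/p_\la(u).
\]
If the lengths differ, we may take $u$ to be a corner too, and name the two rows so that $p_\la(s)\le p_\la(u)$. If the lengths agree, we may take $u=s-1$, and the ratio is $q$. \qed

\subsection{Proof of Theorem \ref{tie}}

We may assume that $\alpha=\la$ is a partition, and we argue by induction on $|\la|$. If $\la_v=\la_s$, then equality holds, and this covers the smallest case $\la=(1,1,1)$. So we may suppose that the two equal rows are the last two rows $b-1,b$ of a block, of length $x$, and that $v$ is a corner with $\la_v\ne x$. Consider the partitions
\[
A=\la-e_b,\qquad B=\la-e_v .
\]
Note that $b-1$ is a corner of $A$ and $b$ is a corner of $B$. Set
\begin{gather*}
W=w_\la(b-1,b),\qquad V=w_\la(b,v),\qquad S=w_\la(b,b),\\
W'=w_B(b-1,b),\qquad S'=w_B(b,b),\qquad U=w_A(b-1,b).
\end{gather*}
If $x=1$, then $S=S'=0$ and we put $U=1$. With $\pi=p_\la(b-1)$, we have
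\begin{equation}\label{masses}
p_A(b-1)=\pi W,\quad p_A(b)=q\pi S,\quad p_B(b-1)=\pi V,\quad p_B(b)=q\pi V.
\end{equation}
Since $A-e_v=B-e_b$, equation \eqref{rw} gives
\begin{equation}\label{swap}
VW'=W\,w_A(b-1,v),\qquad VS'=S\,w_A(b,v),
\end{equation}
where the second identity is for $x\ge2$.

Assume, for a contradiction, that $V>W$. We first compare \eqref{cons} for $A$ and for $B$ to get one inequality among the six numbers above. We then show that this inequality is impossible.

Let $O$ be the set of nonempty rows of $\la$ other than $b-1$ and $b$. Define $\omega(v)=W'$, and $\omega(u)=w_B(b,u)$ for $u\in O\setminus\{v\}$. By Lemma \ref{low} and the induction hypothesis for $B$,
\[
1\le\omega(u)\le W'\qquad(u\in O).
\]
For $u\in O\setminus\{v\}$, the induction hypothesis for $\la-e_u$ says that $r_{A-e_u}(b-1)\ge r_{B-e_u}(b-1)$, that is,
\[
W\,w_A(b-1,u)\ge V\omega(u).
\]
For $u=v$ this holds with equality by \eqref{swap}. Hence $w_A(b-1,u)>\omega(u)$ for all $u\in O$. The distribution $p_{A-e_{b-1}}$ gives the masses $\pi SU$ and $q\pi SU$ to the rows $b-1$ and $b$, and it gives the mass $p_A(u)w_A(b-1,u)$ to $u\in O$. Consequently,
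\begin{equation}\label{upper}
\sum_{u\in O}p_A(u)\,\omega(u)<1-(1+q)\pi SU .
\end{equation}

We next bound the same sum from below. Put $\varepsilon=1+q-W'-qS'$. By \eqref{cons} for the corner $b$ of $B$, the sum of $p_B(u)(w_B(b,u)-1)$ over the rows $u\in O$ that are nonempty in $B$ equals $\pi V\varepsilon$. If row $v$ is nonempty in $B$, then $1\le w_B(b,v)\le\omega(v)$, and otherwise $p_B(v)=0$. Thus
\begin{equation}\label{eps}
0\le\sum_{u\in O\setminus\{v\}}p_B(u)(\omega(u)-1)\le\pi V\varepsilon\le\sum_{u\in O}p_B(u)(\omega(u)-1).
\end{equation}
For $u\in O\setminus\{v\}$, Lemma \ref{low} gives $p_A(u)\le p_A(u)w_A(v,u)=p_B(u)\omega(u)$. Therefore
\begin{equation}\label{loss}
(p_A(u)-p_B(u))(W'-\omega(u))\le(W'-1)\,p_B(u)(\omega(u)-1).
\end{equation}
Moreover, by \eqref{masses} and $V>W$,
\[
\sum_{u\in O}(p_A(u)-p_B(u))=\pi\big((1+q)V-W-qS\big)\ge q\pi(V-S).
\]
Combining this with \eqref{eps} and \eqref{loss}, we get
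\begin{align*}
\sum_{O}p_A\,\omega
&=\sum_{O}p_B\,\omega+W'\sum_{O}(p_A-p_B)-\sum_{O\setminus\{v\}}(p_A-p_B)(W'-\omega)\\
&\ge1-(1+q)\pi V+\pi V\varepsilon+q\pi W'(V-S)-(W'-1)\pi V\varepsilon .
\end{align*}
Set
\[
\sigma=S/V,\qquad \tau=W'-1,\qquad \eta=1-q\tau .
\]
Comparing the last bound with \eqref{upper} and dividing by $\pi V$, we arrive at
\begin{equation}\label{key}
-(1-\sigma)\eta+\varepsilon(1-\tau)+(1+q)\sigma(U-1)<0 .
\end{equation}

We have $0\le\sigma<1$ by \eqref{23}, while $U\ge1$ and $\tau\ge0$ by Lemma \ref{low}. Since $\la_v\ne x$, Lemma \ref{up} and \eqref{swap} give $\tau<1$. So \eqref{key} forces $\eta>0$, and hence $\tau<1/q\le1/3$. Let
\[
\gamma=\varepsilon-\eta=(q-1)W'-qS'.
\]
By \eqref{23} and $q\ge3$, we have $\gamma\ge0$. Now \eqref{key} becomes
\begin{equation}\label{key2}
\gamma(1-\tau)+\eta\sigma+(1+q)\sigma(U-1)<\eta\tau ,
\end{equation}
where the three terms on the left are nonnegative. There are three cases.

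\medskip\noindent
Case 1: $S'\le2/3$. Then $\gamma\ge(q/3-1)+(q-1)\tau\ge2\tau$. Hence $\gamma(1-\tau)\ge\tau\ge\eta\tau$.

\medskip\noindent
Case 2: $S'>2/3$ and $\la_v\ne x-1$. Here $x\ge2$, and $w_A(b,v)\le2$ by Lemma \ref{up}. By \eqref{swap}, $\sigma\ge S'/2>1/3>\tau$. Hence $\eta\sigma>\eta\tau$.

\medskip\noindent
Case 3: $S'>2/3$ and $\la_v=x-1$. Lemma \ref{up} and \eqref{swap} now give
\[
\sigma>\frac{2}{3(1+q)}\ge\frac1{4q}\ge\tau(1-q\tau)=\eta\tau .
\]
The rows $b$ and $v$ of $A$ have equal length, so $U=w_A(b-1,v)=VW'/W>1+\tau$. Hence
\[
\eta\sigma+(1+q)\sigma(U-1)\ge\sigma\big(\eta+(1+q)\tau\big)=\sigma(1+\tau)>\eta\tau .
\]

Each case contradicts \eqref{key2}. Therefore $V\le W$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{tail}}

The idea is to exchange the two largest entries of a standard tableau, as in a Bender--Knuth move \cite{BK}. This exhibits $p_\la$ as the stationary distribution of a Markov chain whose rates involve only partitions of $n-1$. The induction hypothesis then lets us couple the chains for $\la$ and $\hl$. Comparing two measures through coupled reversible chains is a method of Holley \cite{Ho}.

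The dominance order is generated by moves of a single box \cite[I (1.16)]{Mac}. If $h_k(\la)=h_k(\hl)$, then $h_k$ is constant along any chain from $\la$ to $\hl$. We may therefore assume that
\begin{equation}\label{move}
\hl=\la-e_i+e_j,\qquad i<j .
\end{equation}
Then $h_k(\la)=h_k(\hl)$ exactly when $k<i$ or $k\ge j$. Let $K$ be the set of corners $k$ of $\hl$ with $k<i$ or $k\ge j$.

The row $j$ is a corner of $\hl$, and so is the row $i-1$ if $i>1$. This has the following consequence.

\begin{itemize}
\item[($*$)] Suppose that $k<i$ or $k\ge j$, and that $k$ is a nonempty row of $\hl$ but not a corner. Let $a,\ldots,a'$ be its block in $\hl$. Then these rows have the same lengths in $\la$ as in $\hl$, and we have $a'\in K$ and $a-1\in K\cup\{0\}$.
\end{itemize}

Let $s$ and $\hat s$ be nonempty rows of $\la$ and $\hl$, respectively. We call $(s,\hat s)$ \emph{admissible} if, for every $k\in K$, the inequality $s\le k$ implies $\hat s\le k$.

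\begin{lemma}\label{adm}
If $(s,\hat s)$ is admissible, then $\la\langle s\rangle\unrhd\hl\langle\hat s\rangle$.
\end{lemma}

\pf Write $\la\langle s\rangle=\la-e_b$ and $\hl\langle\hat s\rangle=\hl-e_{\hat b}$. If dominance fails at $k$, then $h_k(\la)=h_k(\hl)$ and $b\le k<\hat b$. Suppose first that $k\in K$. Then $s\le k$ implies $\hat s\le k$, and so $\hat b\le k$, a contradiction.

Otherwise ($*$) applies. None of the rows $a,\ldots,k$ is a corner of $\la$, so $b\le a-1<\hat b$. As $a-1\in K$, we are back in the first case. \qed

\medskip

For distinct nonempty rows $s,u$ of $\la$, define
\[
c(s,u)=p_\la(u)\,w_\la(s,u)=q^{u-1}\frac{G(\la-e_s-e_u)}{G(\la-e_s)}>0 ,
\]
and put $c(s,u)=0$ if row $u$ is empty. Define $\hat c$ from $\hl$ in the same way. If $\la\langle s\rangle=\la-e_b$, the symmetry of $G$ gives
\begin{equation}\label{rate}
c(s,u)=p_{\la\langle s\rangle}(u)\qquad\text{for }u\ne s,b .
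\end{equation}

\begin{lemma}\label{cross}
Assume that Theorem \ref{tail} holds for partitions of $n-1$, where $n=|\la|$. Let $(s,\hat s)$ be admissible, and let $k\in K$.
\begin{itemize}
\item[(1)] If $s,\hat s>k$, then $\sum_{u\le k}c(s,u)\le\sum_{u\le k}\hat c(\hat s,u)$.
\item[(2)] If $s,\hat s\le k$, then $\sum_{u>k}c(s,u)\ge\sum_{u>k}\hat c(\hat s,u)$.
\end{itemize}
\end{lemma}

\pf Write $X=\la\langle s\rangle=\la-e_b$ and $\hat X=\hl\langle\hat s\rangle=\hl-e_{\hat b}$. By Lemma \ref{adm}, $X\unrhd\hat X$.

In (1), we have $h_k(X)=h_k(\hat X)$. By \eqref{rate}, the two sums are $\Phi_k(X)$ and $\Phi_k(\hat X)$, so the assumption applies.

In (2), we have $\hat b\le k$ because $k$ is a corner of $\hl$. Hence the right side is $1-\Phi_k(\hat X)$. If $b\le k$, then the left side is $1-\Phi_k(X)$ and $h_k(X)=h_k(\hat X)$, so the assumption applies again. There remains the situation $s\le k<b$. Then $\la_k=\la_{k+1}$ while $\hl_k>\hl_{k+1}$, which forces $k=j$ or $k=i-1$.

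\medskip\noindent
Case 1: $k=j$. Since $\hl$ is a partition, $\la_{j-1}>\la_j$. Thus $s=j$, and $Y=\la-e_{j-1}$ is a partition. For $j<u\le b$, Theorem \ref{tie} gives
\[
c(j,u)=p_\la(u)w_\la(u,j)\ge p_\la(u)w_\la(u,j-1)=p_Y(u).
\]
Since $X\unrhd Y$ and $h_b(X)=h_b(Y)$, we also have
\[
\sum_{u>b}c(j,u)=1-\Phi_b(X)\ge1-\Phi_b(Y).
\]
Adding these inequalities yields $\sum_{u>j}c(j,u)\ge1-\Phi_j(Y)$.

For $l<j-1$ we have $h_l(Y)=h_l(\la)\ge h_l(\hat X)$. Next, $h_{j-1}(Y)=h_{j-1}(\hl)\ge h_{j-1}(\hat X)$, and $h_l(Y)=h_l(\hat X)$ for $l\ge j$. So $Y\unrhd\hat X$ with equality at $j$, and therefore $\Phi_j(Y)\le\Phi_j(\hat X)$. This proves (2) in this case.

\medskip\noindent
Case 2: $k=i-1$. Since $i$ is a corner of $\la$, we have $b=i$ and $X=\la-e_i$. By the symmetry of $G$, $c(s,i)=q\,p_X(i-1)$. By \eqref{23},
\[
p_X(i)\le\tfrac23\,q\,p_X(i-1)\le(q-1)\,p_X(i-1).
\]
Thus $c(s,i)\ge p_X(i-1)+p_X(i)$, and \eqref{rate} gives
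\[
\sum_{u\ge i}c(s,u)\ge1-\Phi_{i-2}(X).
\]
Consider the partition $Y=\hl-e_{i-1}$. Since $X=\hl-e_j$ and $\hat b\le i-1$, we have $X\unrhd Y\unrhd\hat X$, with $h_{i-2}(X)=h_{i-2}(Y)$ and $h_{i-1}(Y)=h_{i-1}(\hat X)$. Hence
\[
\Phi_{i-2}(X)\le\Phi_{i-2}(Y)\le\Phi_{i-1}(Y)\le\Phi_{i-1}(\hat X),
\]
and (2) follows. \qed

\medskip\noindent
{\it Proof of Theorem \ref{tail}.}
We use induction on $n$, the case $n=1$ being trivial, and we assume \eqref{move}. For small $\theta>0$, define a Markov chain on the nonempty rows of $\la$ by
\[
R(s,u)=\theta\,c(s,u)\quad(u\ne s),\qquad R(s,s)=1-\theta\sum_{u\ne s}c(s,u).
\]
Define $\hat R$ from $\hat c$ with the same $\theta$, chosen so that all diagonal entries of $R$ and $\hat R$ are at least $1/2$. Both chains are irreducible and aperiodic. Since $p_\la(s)c(s,u)$ is symmetric in $s$ and $u$, the stationary distribution of $R$ is $p_\la$. Likewise, that of $\hat R$ is $p_{\hl}$.

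For every admissible pair $(s,\hat s)$ and every $k\in K$, we have
\begin{equation}\label{cdf}
\sum_{u\le k}R(s,u)\le\sum_{u\le k}\hat R(\hat s,u).
\end{equation}
Indeed, if $s$ and $\hat s$ lie on the same side of $k$, this is Lemma \ref{cross}. Otherwise $\hat s\le k<s$, so the left side is at most $1/2$ and the right side is at least $1/2$.

Start both chains in row $1$. At each step, move them by applying their quantile functions to one common uniform random variable. By \eqref{cdf}, the pair stays admissible forever. Letting the number of steps tend to infinity gives $\Phi_k(\la)\le\Phi_k(\hl)$ for all $k\in K$.

Finally, suppose that $h_k(\la)=h_k(\hl)$ and $k\notin K$, where $k\ge1$. If row $k$ of $\hl$ is empty, then $\Phi_k(\hl)=1$. Otherwise ($*$) applies, and both $p_\la(u)$ and $p_{\hl}(u)$ are proportional to $q^u$ for $a\le u\le a'$. So $\Phi_k$ is a convex combination of $\Phi_{a-1}$ and $\Phi_{a'}$, with the same coefficients for $\la$ and $\hl$. This gives the inequality at $k$. \qed

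\medskip\noindent
{\it Proof of Theorem \ref{main}.}
For $0<\xi<1$, let $s$ be the least index with $\Phi_s(\la)\ge\xi$, and put $\la[\xi]=\la\langle s\rangle$. We claim that
\begin{equation}\label{grand}
\la\unrhd\hl\ \text{ and }\ \xi\ge\hat\xi\quad\Longrightarrow\quad\la[\xi]\unrhd\hl[\hat\xi].
\end{equation}
Increasing $\xi$ moves the removed box weakly down, so it suffices to treat $\xi=\hat\xi$. By transitivity, we may assume \eqref{move}. By Theorem \ref{tail}, the two rows selected by $\xi$ form an admissible pair, and Lemma \ref{adm} proves the claim.

Now take a coupling $(\la,\hl)$ of $M$ and $\hat M$ with $\la\unrhd\hl$, and an independent uniform variable $\xi$. Then $(\la[\xi],\hl[\xi])$ is the required coupling of $\Pi M$ and $\Pi\hat M$. \qed

\section{Random paths and Hall--Littlewood measures}

In this section, we deduce Corollary \ref{field} and Theorem \ref{appl} from \eqref{grand}. Let $\xi_2,\ldots,\xi_n$ be independent and uniform on $(0,1)$. The random path $T$ starting at $\la$ can be generated by
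\begin{equation}\label{path}
\la^{(n)}=\la,\qquad\la^{(m-1)}=\la^{(m)}[\xi_m].
\end{equation}
By \eqref{grand}, $T$ is an increasing function of $\la$ and of each $\xi_m$.

\medskip\noindent
{\it Proof of Corollary \ref{field}.}
Let $g$ be a unipotent operator of type $\la$ over $\mathbb{F}_q$, and let $a,\ldots,b$ be a block of $\la$. By \cite[II (4.6)]{Mac}, exactly $q^{a-1}+\cdots+q^{b-1}$ invariant hyperplanes have type $\la-e_b$. Hence, by \eqref{rec}, $G(\la)$ counts the complete flags fixed by $g$. It follows that the types of $g$ along a uniformly random fixed flag have the law of $T$ with $t=1/q$.

Consider a uniformly random pair consisting of a unipotent operator of type $\la$ and a complete flag fixed by it. The group $GL_n(\mathbb{F}_q)$ is transitive on such operators and on complete flags. So the law of the sequence of types does not change if we fix either member of the pair. Fixing the standard flag shows that the corners of a uniformly random unitriangular matrix of type $\la$ have types distributed as $T$.

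Generate the paths for $\la$ and $\hl$ by \eqref{path} with the same variables $\xi_m$, and then sample each matrix conditionally on its path. This is the required coupling. \qed

\medskip\noindent
{\it Proof of Theorem \ref{appl}.}
Harris's inequality \cite{Ha} states that bounded increasing functions of independent real random variables are nonnegatively correlated. Applied to \eqref{path}, it gives (1).

For (2), note first that $\Pi M_m^x=M_{m-1}^x$ by \eqref{pieri}. We also need that $\la/m\to x$ in probability under $M_m^x$. This is a simple case of the law of large numbers of Bufetov and Petrov \cite{BP}, and it can be seen as follows.

By \cite[III (5.11$'$)]{Mac}, $P_\la(x;t)$ is a sum over semistandard tableaux of shape $\la$ in which each monomial has a weight in $[0,1]$, and the coefficient of $x^\la$ is $1$. Only partitions with at most $N$ rows contribute to $M_m^x$. Each has at most $(m+1)^{N^2}$ tableaux, and each monomial is at most $x^\la$ because $x$ is decreasing. Comparing the coefficients of $x^\la$ in the definition of $d_\la$ gives $d_\la\le m!/\prod_s\la_s!$. Therefore
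\[
M_m^x(\la)\le(m+1)^{N^2}\,\frac{m!}{\la_1!\cdots\la_N!}\,x^\la .
\]
The exponential concentration of the multinomial distribution now gives the convergence.

Suppose first that $x_1+\cdots+x_k>\hat x_1+\cdots+\hat x_k$ for all $k<N$. Then independent samples from $M_m^x$ and $M_m^{\hat x}$ satisfy $\la\unrhd\hl$ with probability tending to $1$. Project both to level $n$ by \eqref{path}, using the same uniform variables. Any limit of these couplings as $m\to\infty$ shows that $M_n^x\succeq M_n^{\hat x}$.

In general, replace $x$ by $(1-\delta)x+\delta(1,0,\ldots,0)$ and $\hat x$ by $(1-\delta)\hat x+\delta(1/N,\ldots,1/N)$, and let $\delta\to0$. \qed

\begin{thebibliography}{99}

\bibitem{BK}
E.A. Bender and D.E. Knuth, Enumeration of plane partitions, J. Combin. Theory Ser. A 13 (1972), 40--54.

\bibitem{BG}
A. Bufetov and V. Gorin, Stochastic monotonicity in Young graph and Thoma theorem, Int. Math. Res. Not. 2015, no. 23, 12920--12940.

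\bibitem{BP}
A. Bufetov and L. Petrov, Law of large numbers for infinite random matrices over a finite field, Selecta Math. (N.S.) 21 (2015), 1271--1338.

\bibitem{CP}
S.H. Chan and I. Pak, Correlation inequalities for linear extensions, Adv. Math. 458 (2024), 109954.

\bibitem{Fi}
P.C. Fishburn, A correlational inequality for linear extensions of a poset, Order 1 (1984), 127--137.

\bibitem{GKV}
V. Gorin, S. Kerov and A. Vershik, Finite traces and representations of the group of infinite matrices over a finite field, Adv. Math. 254 (2014), 331--395.

\bibitem{Ha}
T.E. Harris, A lower bound for the critical probability in a certain percolation process, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

\bibitem{Ho}
R. Holley, Remarks on the FKG inequalities, Comm. Math. Phys. 36 (1974), 227--231.

\bibitem{Mac}
I.G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

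\bibitem{Mat}
K. Matveev, Macdonald-positive specializations of the algebra of symmetric functions: proof of the Kerov conjecture, Ann. of Math. (2) 189 (2019), 277--316.

\bibitem{OW}
R. O'Donnell and J. Wright, Efficient quantum tomography, Proceedings of the 48th ACM Symposium on Theory of Computing (2016), 899--912.

\end{thebibliography}

\end{document}
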